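\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sch}{\mathscr S}
\newcommand{\test}{\mathcal D}
\newcommand{\Prof}{\mathcal A}
\newcommand{\Fam}{\mathcal K}

\newtheorem*{df}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Point values of distributions and summation of Fourier series over convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
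\maketitle

\begin{abstract}
The tempered distributions on $\R^d$ that have a value at a point in the sense of \L ojasiewicz are characterized by their Fourier transforms: the value exists and equals $\gamma$ if and only if the inversion formula at that point is Ces\`aro summable to $\gamma$ over the dilates of every smooth convex body. No uniformity in the body and no Tauberian condition is required. This extends the one-dimensional theorems of Estrada and of Vindas and Estrada to all dimensions. We also show that no nonsmooth body can be admitted, and that for $d\ge2$ the polytopes and the real analytic convex bodies together do not suffice.
\end{abstract}

\section{Introduction}
In \cite{Estrada96}, the periodic distributions of one variable that have a value at a given point are described in terms of their Fourier coefficients. Values are understood in the sense of \L ojasiewicz \cite{Loj57,Loj58}: $f$ has the value $\gamma$ at $x_0$ if $f(x_0+\eps x)\to\gamma$ in $\test'$ as $\eps\to0^+$. Estrada's theorem states that $f=\sum c_ne^{inx}$ has this property iff for each $a>0$,
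\begin{equation}\label{eqn_Estrada}
\lim_{R\to\infty}\sum_{-R\le n\le aR}c_ne^{inx_0}=\gamma\quad\text{in the Ces\`aro sense.}
\end{equation}
It continues a line of work that goes back to the solution of the Ces\`aro summability problem by Hardy and Littlewood \cite{HL} (see also \cite{Walter}). Vindas and Estrada extended it to the Fourier inversion formula in $\Sch'(\R)$ \cite{VE07,VE10}, and it underlies much of the pointwise Fourier analysis of distributions on the line \cite{PSV}.

To our knowledge, the corresponding problem in several variables has remained open. Spherical summation is well understood \cite{Chandra,Estrada14}, but it only detects the spherical means of $f$ about $x_0$. Other results are in one direction only, deducing summability from the existence of the value (e.g., \cite{Gonzalez} on spheres). Point values in $\R^d$ have been characterized by regularizing transforms \cite{DZ,PV} and by multiresolution expansions \cite{KV}. These criteria involve the points near $x_0$ as well, and they include a uniform estimate as a Tauberian hypothesis. The Tauberian theory for the Laplace transform in \cite{VDZ} requires a spectrum in an acute cone, and the criteria of \cite{EKG} are in terms of delta sequences rather than of the Fourier transform.

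We solve the problem in every dimension, for Fourier series as well as for Fourier integrals.

For series, the results read as follows. Let $K\subset\R^d$ be a convex body with $0$ in its interior, and let $h_K$ be its Minkowski functional. A periodic distribution $f=\sum_{n\in\Z^d}c_ne^{inx}$ has the value $\gamma$ at $x_0$ iff for each such $K$ with $C^\infty$ boundary there exists $k$ such that
\begin{equation}\label{eqn_Riesz}
\lim_{R\to\infty}\sum_{n\in RK}\Big(1-\frac{h_K(n)}R\Big)^kc_ne^{inx_0}=\gamma
\end{equation}
(Theorem \ref{thm_value}). For $d=1$, this is (\ref{eqn_Estrada}). It is enough to know (\ref{eqn_Riesz}) for a nonmeagre set of smooth bodies, and one order $k$ then serves for all of them. A similar statement holds for quasiasymptotic behaviour, which includes jumps and singularities of arbitrary power growth (Theorem \ref{thm_quasi}).

The class $C^\infty$ is dictated by the problem. If $K$ is not smooth, then (\ref{eqn_Riesz}) fails, for every $k$, for some $f$ that has the value $\gamma$ (Theorem \ref{thm_smooth}). On the other hand, for $d\ge2$ there is a function in $\bigcap_{p<\infty}L^p(\T^d)$ without a value at $0$ whose Fourier series at $0$ converges to $0$ over the dilates of every convex polytope and every real analytic convex body (Theorem \ref{thm_counter}). In particular, the extensions of (\ref{eqn_Estrada}) that first come to mind, by dilates of rectangles or of ellipsoids, are false.

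The last result shows where the difficulty lies. For $d=1$, the two ends of the interval in (\ref{eqn_Estrada}) can be moved separately. For $d\ge2$, the sums over $RK$ average out oscillations of the coefficients in the angular variables, and no countable union of compact families of smooth convex bodies controls them. In section \ref{section_ub}, we recover these oscillations from a uniform boundedness theorem in which the parameter, namely the body, enters nonlinearly. The characterization follows in section \ref{section_char}, and its sharpness in section \ref{section_sharp}.

\section{Preliminaries}
We write $\R^+=(0,\infty)$, $\T^d=\R^d/2\pi\Z^d$, $\norm\phi_m=\max_{\abs\alpha\le m}\sup\abs{\partial^\alpha\phi}$ and $\widehat\phi(\xi)=\int\phi(x)e^{-ix\xi}\,dx$. For compact $L$, $\test(L)$ is the space of test functions supported in $L$. Boundedness and convergence of families of distributions are meant on each test function separately. By the Banach--Steinhaus theorem, a bounded family is equicontinuous \cite{Treves}. The letter $C$ denotes constants that may change from line to line.

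We fix $\chi\in\test(\R^d)$ with $\chi(x)=1$ for $\abs x\le1$ and $\chi(x)=0$ for $\abs x\ge2$, and put $\vartheta(x)=\chi(x)-\chi(2x)$. Then for each $J\in\Z$,
\begin{equation}\label{eqn_dyadic}
1=\chi(2^Jx)+\sum_{j>-J}\vartheta(2^{-j}x).
\end{equation}

\begin{df}
A \emph{body} is a set $K=\{\xi\in\R^d:h_K(\xi)\le1\}$, where $h_K$ is continuous, positively homogeneous of degree $1$ and positive outside $0$. It is \emph{smooth} if $h_K\in C^\infty(\R^d\setminus\{0\})$.
\end{df}
Thus every body contains $0$ in its interior, and a convex body is smooth iff its boundary is a $C^\infty$ hypersurface. We identify the set of smooth bodies with the Fr\'echet space $X=C^\infty(S^{d-1},\R)$, letting $u\in X$ correspond to the body with $h_K=h_u$, where
\[h_u(\xi)=\abs\xi\, e^{u(\xi/\abs\xi)}.\]
If $u$ is small in $C^2$, then the Hessian of $h_u^2$ is positive definite outside $0$. So the smooth convex bodies contain a neighbourhood of $0$ in $X$. By Baire's theorem, they form a nonmeagre set.

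Let $f\in\Sch'(\R^d)$ and $x_0\in\R^d$. The integrand of the inversion formula at $x_0$ is
\[F=(2\pi)^{-d}e^{ix_0\xi}\widehat f(\xi).\]
For $R>0$, we define $F_R$ by $\pair{F_R}\phi=\pair F{\phi(\cdot/R)}$. Then $(2\pi)^dF_R$ is the Fourier transform of $f(x_0+\cdot/R)$.

\begin{df}
Let $K$ be a body, and suppose that $K$ is smooth or that $F$ is a measure. The \emph{partial integral} of $F$ over the dilates of $K$ is the distribution $S_K\in\test'(\R^+)$ given by
\[\pair{S_K}\psi=\Big\langle F(\xi),\int_{h_K(\xi)}^\infty\psi(t)\,dt\Big\rangle,\quad\psi\in\test(\R^+).\]
\end{df}
The function on which $F$ acts has compact support and is constant near $0$, so it belongs to $\test(\R^d)$ when $K$ is smooth. If $F$ is a measure, then $S_K(R)=F(RK)$. In particular, for $f=\sum c_ne^{inx}$ we have $F=\sum c_ne^{inx_0}\delta_n$ and $S_K(R)=\sum_{n\in RK}c_ne^{inx_0}$.

Let $\Prof$ be the space of those $\Psi\in C^\infty(\R)$ that are constant near $-\infty$ and zero near $+\infty$. For $\Psi\in\Prof$ and $u\in X$, let $\Psi_u=\Psi(\log h_u)\in\test(\R^d)$. The map $u\mapsto\Psi_u$ is continuous from $X$ to $\Sch(\R^d)$. The formula $\Psi(s)=\int_{e^s}^\infty\psi$ defines a bijection from $\test(\R^+)$ onto $\Prof$, and if $h_K=h_u$, then
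\begin{equation}\label{eqn_link}
\pair{S_K(R\,\cdot)}\psi=\pair{F_R}{\Psi_u}.
\end{equation}

\begin{df}
A \emph{comparison function} of index $\beta>-1$ is a continuous map $\rho:\R^+\to\R^+$, constant on $(0,1]$, such that $\rho(tR)/\rho(R)\to t^\beta$ as $R\to\infty$, for each $t>0$.
\end{df}
For point values, only $\rho=1$ is needed. By the uniform convergence theorem and Potter's bounds \cite[Thms.~1.5.2, 1.5.6]{BGT}, the convergence is locally uniform in $t$, and there are constants $0<a<1\le b$ such that
\begin{equation}\label{eqn_Potter}
\rho(R/t)\le Ct^a\rho(R),\qquad\rho(tR)\le Ct^b\rho(R),\qquad\forall R>0,\ \forall t\ge1.
\end{equation}
Taking $t=R$, we see that $1/R=o(\rho(R))$. From now on, $\rho$ is a fixed comparison function of index $\beta$.

\begin{df}
Let $S\in\test'(\R^+)$, $\gamma\in\C$ and $k\ge1$. We write $S\sim\gamma\rho$ $(\mathrm C,k)$ if a $k$-th primitive $S^{(-k)}$ of $S$ is continuous for large $R$ and
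\[\lim_{R\to\infty}\frac{S^{(-k)}(R)}{R^k\rho(R)}=\frac\gamma{(\beta+1)\cdots(\beta+k)}.\]
For $\rho=1$, we write $S\to\gamma$ $(\mathrm C,k)$.
\end{df}
This is the usual Ces\`aro behaviour of distributions \cite{EK}, and $\gamma=0$ is allowed. Since $R^{k-1}=o(R^k\rho(R))$, the choice of the primitive does not matter. For periodic $f$, the relation $S_K\to\gamma$ $(\mathrm C,k)$ is the same as (\ref{eqn_Riesz}).

The next two lemmas are variants of known facts on quasiasymptotics \cite{EK,PSV,VDZ}. We prove them in the form in which they will be used.

\begin{lemma}\label{lemma_Cesaro}
Let $S\in\test'(\R^+)$.
\begin{enumerate}
\item If $S\sim\gamma\rho$ $(\mathrm C,k)$, then $S(Rt)/\rho(R)\to\gamma t^\beta$ in $\test'(\R^+)$ as $R\to\infty$.
\item If $S(Rt)/\rho(R)$ converges in $\test'(\R^+)$ and
\[\abs{\pair{S(R\,\cdot)}\psi}\le C\rho(R)\norm\psi_m,\quad\forall R\ge1,\ \forall\psi\in\test([1/4,4]),\]
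then $S\sim\gamma\rho$ $(\mathrm C,m+2)$ for some $\gamma\in\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The functions $S^{(-k)}(Rt)/(R^k\rho(R))$ tend to $\gamma t^{\beta+k}/((\beta+1)\cdots(\beta+k))$, locally uniformly in $t\in\R^+$. Differentiate $k$ times.

(2) Let $k=m+2$. We multiply $S$ by a smooth function equal to $0$ on $(0,5]$ and to $1$ on $[6,\infty)$. For large $R$, this changes $S^{(-k)}$ by a polynomial of degree less than $k$. The hypotheses are preserved, and the estimate now holds for all $R>0$. By approximation, the estimate and the convergence extend to all $\psi\in C^m$ supported in $[1/2,2]$. Since $S$ has order at most $m$, the function $\pair{S(t)}{(R-t)_+^{k-1}}/(k-1)!$ is a continuous $k$-th primitive of $S$. Let $\vartheta_1$ be the restriction to $\R^+$ of the function $\vartheta$ for $d=1$. Then $\sum_{j\ge0}\vartheta_1(2^jt)=1$ on $(0,1]$, so
\[\frac{(k-1)!\,S^{(-k)}(R)}{R^k\rho(R)}=\sum_{j\ge0}\frac{2^{-j}}{\rho(R)}\big\langle S(2^{-j}Rt),\vartheta_1(t)(1-2^{-j}t)_+^{k-1}\big\rangle.\]
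Each term converges as $R\to\infty$, and by (\ref{eqn_Potter}) it is bounded by $C2^{-j(1-a)}$. Hence the sum converges.
\end{proof}

\begin{lemma}\label{lemma_tempered}
Let $f,F\in\Sch'(\R^d)$.
\begin{enumerate}
\item If $f(\cdot/R)/\rho(R)$ converges in $\test'(\R^d)$ as $R\to\infty$, then it converges in $\Sch'(\R^d)$.
\item Let $(F_R/\rho(R))_{R\ge1}$ be bounded in $\test'(\R^d\setminus\{0\})$, and let $\pair{F_R}{\chi_0}=O(\rho(R))$ for some $\chi_0\in\test(\R^d)$ with $\chi_0(0)=1$. Then $(F_R/\rho(R))_{R\ge1}$ is bounded in $\Sch'(\R^d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Using equicontinuity for $R\ge1$ and temperedness for $R\le1$, we find $m$ such that
\[\abs{\pair{f(\cdot/R)}\psi}\le C\rho(R)\max(1,R^{-m})\norm\psi_m\]
for all $R>0$ and all $\psi$ supported in $\abs x\le2$. Let $\phi\in\Sch(\R^d)$ and $R\ge1$. For $j\ge1$, (\ref{eqn_Potter}) yields
\begin{align*}
\abs{\pair{f(\cdot/R)}{\phi\,\vartheta(2^{-j}\cdot)}}&=2^{jd}\abs{\pair{f(2^j\cdot/R)}{\phi(2^j\cdot)\vartheta}}\\
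&\le C2^{j(d+m+1)}\rho(R)\norm{\phi(2^j\cdot)\vartheta}_m.
\end{align*}
The last norm decreases faster than any power of $2^{-j}$. By (\ref{eqn_dyadic}) with $J=0$, the family $(f(\cdot/R)/\rho(R))_{R\ge1}$ is bounded in $\Sch'(\R^d)$. It is therefore equicontinuous, and it converges on a dense subspace.

(2) It suffices to test on $\phi\in\Sch(\R^d)$ with $\phi(0)=0$. Given $R\ge1$, choose $J$ with $1\le2^{-J}R<2$. By (\ref{eqn_dyadic}),
\[\pair{F_R}\phi=\pair{F_{2^{-J}R}}{\phi(2^{-J}\cdot)\chi}+\sum_{j>-J}\pair{F_{2^jR}}{\phi(2^j\cdot)\vartheta}.\]
As $\phi(0)=0$, the first term is $O(2^{-J})=O(1/R)=O(\rho(R))$. For a suitable $m$, the term with index $j$ is at most $C\rho(2^jR)\norm{\phi(2^j\cdot)\vartheta}_m$. By (\ref{eqn_Potter}), this is at most $C2^{-(1-a)\abs j}\rho(R)$ for $j\le0$. For $j>0$, it is at most $C2^{-j}\rho(R)$, since $\phi$ is rapidly decreasing.
\end{proof}

\section{Uniform boundedness with respect to the body}\label{section_ub}
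In logarithmic polar coordinates $(s,\omega)$, a dilation becomes a translation in $s$, and the test functions in (\ref{eqn_link}) take the form $\Psi(s+u(\omega))$. Their derivatives with respect to $u$ span a dense space of test functions. However, a bound for a family of functions of $u$ does not in general give a bound for their derivatives. As in the Landau--Kolmogorov inequalities, we will replace the derivative by a difference quotient. If the step is a suitable negative power of the frequency, the error can be absorbed in a weak enough norm, with no loss in the rate of growth.

For $G\in\test'(\R\times\R^d)$, we write $G_\tau(s,\omega)=G(s+\tau,\omega)$. If $G$ is supported in $\R\times S^{d-1}$, it acts on all smooth functions that vanish for large $\abs s$.

\begin{prop}\label{prop_absorb}
Let $G\in\test'(\R\times\R^d)$ be supported in $\R\times S^{d-1}$. Let $b,\delta>0$ and $N\in\N$, and let $r:\R\to\R^+$ satisfy $r(\tau)\le Ce^{b\abs{\tau-\tau'}}r(\tau')$ for all $\tau,\tau'$. Suppose that
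\begin{equation}\label{eqn_apriori}
\abs{\pair{G_\tau}\Phi}\le Ce^{b\abs\tau}\norm\Phi_N
\end{equation}
for all $\tau\in\R$ and all smooth $\Phi$ vanishing for $\abs s\ge2$, and that
\begin{equation}\label{eqn_graphs}
\abs{\pair{G_\tau}{\Psi(s+v(\omega))-\Psi(s)}}\le Cr(\tau)\norm{\Psi'}_N
\end{equation}
for all $\tau\ge0$, all $\Psi\in\Prof$ with $\Psi'\in\test([-2,2])$ and all real $v\in C^\infty(\R^d)$ with $\norm v_N\le\delta$. Then for each $\Phi\in\test(\R\times\R^d)$, $\pair{G_\tau}\Phi=O(r(\tau))$ as $\tau\to\infty$.
\end{prop}
\begin{proof}
Let $L=N+d+3$, $m=L+N$ and $m'=m+d+2$. Fix $\theta\in\test([-2,2])$ with $\theta=1$ on $[-1,1]$. For $\zeta=(\sigma,\eta)\in\R\times\R^d$, put
\[e_\zeta(s,\omega)=\theta(s)e^{i(\sigma s+\eta\omega)},\qquad M(\tau)=\sup_\zeta\,(1+\abs\zeta)^{-m}\abs{\pair{G_\tau}{e_\zeta}}.\]
Since $m\ge N$, (\ref{eqn_apriori}) implies that $M(\tau)\le Ce^{b\abs\tau}$.

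Step 1: $M$ controls $G$. Let $\Phi$ be smooth and vanish for $\abs s\ge1$, and let $\Phi_1(s,\omega)=\Phi(s,\omega)\chi(\omega/2)$. By Fourier inversion,
\[\pair{G_\tau}\Phi=\pair{G_\tau}{\theta\Phi_1}=(2\pi)^{-d-1}\int\widehat{\Phi_1}(\zeta)\pair{G_\tau}{e_\zeta}\,d\zeta.\]
As $\abs{\widehat{\Phi_1}(\zeta)}\le C\norm\Phi_{m'}(1+\abs\zeta)^{-m'}$, we obtain $\abs{\pair{G_\tau}\Phi}\le CM(\tau)\norm\Phi_{m'}$. Using a partition of unity in $s$ by the integer translates of a function in $\test([-1,1])$, we get
\begin{equation}\label{eqn_control}
\abs{\pair{G_\tau}\Phi}\le C_l\norm\Phi_{m'}\max_{j\in\Z,\,\abs j\le l}M(\tau+j)
\end{equation}
for each $l\in\N$ and each smooth $\Phi$ that vanishes for $\abs s\ge l$.

Step 2: an inequality for $M$. Let $0<\kappa\le\min(\delta,1)$; the constants below do not depend on $\kappa$, $\zeta$ or $\tau$. Fix $\zeta=(\sigma,\eta)$ and put
\[\lambda=1+\abs\zeta,\qquad t=\kappa\lambda^{-L},\qquad\psi(s)=\theta(s)e^{i\sigma s},\qquad\Psi(s)=-\int_s^\infty\psi.\]
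Let $Y(\omega)$ be either $\cos(\eta\omega)$ or $\sin(\eta\omega)$. By Taylor's formula,
\begin{equation}\label{eqn_Taylor}
\psi(s)Y(\omega)=\frac{\Psi(s+tY(\omega))-\Psi(s)}t-tE(s,\omega),
\end{equation}
where
\[E(s,\omega)=Y(\omega)^2\int_0^1(1-y)\,\psi'(s+ytY(\omega))\,dy.\]
The function $E$ vanishes for $\abs s\ge3$. The derivative $\partial_s^j\partial_\omega^\alpha$ of $\psi'(s+ytY(\omega))$ is a finite sum of terms
\[\psi^{(1+j+q)}(s+ytY)\prod_{i=1}^qyt\,\partial^{\alpha_i}Y,\qquad\alpha_1+\dots+\alpha_q=\alpha.\]
Such a term is bounded by $C\lambda^{1+j+\abs\alpha}(t\lambda)^q$, and $t\lambda\le1$. Hence $\norm E_{m'}\le C\lambda^{m'+1}$, and
\[t\norm E_{m'}\le C\kappa\lambda^{m+d+3-L}\le C\kappa\lambda^m.\]
Further, $\norm{tY}_N\le\delta$ and $t^{-1}\norm\psi_N\le C\kappa^{-1}\lambda^{L+N}=C\kappa^{-1}\lambda^m$. We apply (\ref{eqn_graphs}) to the first term on the right of (\ref{eqn_Taylor}), and (\ref{eqn_control}) to the second. Since $e_\zeta=\psi(s)\cos(\eta\omega)+i\psi(s)\sin(\eta\omega)$, dividing by $\lambda^m$ and taking the supremum over $\zeta$ gives
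\begin{equation}\label{eqn_recursion}
M(\tau)\le C\kappa^{-1}r(\tau)+C\kappa\max_{j\in\Z,\,\abs j\le3}M(\tau+j),\quad\forall\tau\ge0.
\end{equation}

Step 3: absorption. Fix $\tau_0\ge0$ and let
\[Q=\sup_{\tau\ge-3}e^{-b\abs{\tau-\tau_0}}M(\tau).\]
This is finite because $M(\tau)\le Ce^{b\abs\tau}$. On $[-3,0]$, $M$ is bounded and $r$ is bounded away from $0$, so $M\le Cr$ there. Together with (\ref{eqn_recursion}) and the inequality $e^{-b\abs{\tau-\tau_0}}r(\tau)\le Cr(\tau_0)$, this yields
\[Q\le C\kappa^{-1}r(\tau_0)+C\kappa e^{3b}Q,\]
with $C$ independent of $\tau_0$ and $\kappa$. Choose $\kappa$ such that $C\kappa e^{3b}\le1/2$. Then $M(\tau_0)\le Q\le2C\kappa^{-1}r(\tau_0)$ for all $\tau_0\ge0$. The conclusion follows from (\ref{eqn_control}).
\end{proof}

\begin{thm}\label{thm_ub}
Let $F\in\Sch'(\R^d)$ and let $\Fam\subseteq X$ be nonmeagre. Suppose that
\[(\forall u\in\Fam)(\forall\Psi\in\Prof)\big(\pair{F_R}{\Psi_u}=O(\rho(R)),\text{ as }R\to\infty\big).\]
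Then $(F_R/\rho(R))_{R\ge1}$ is bounded in $\Sch'(\R^d)$.
\end{thm}
\begin{proof}
For $l\in\N$, let $A_l$ be the set of those $u\in X$ for which
\[\abs{\pair{F_R}{\Psi_u}}\le l\,\rho(R)\norm{\Psi'}_l\]
for all $R\ge1$ and all $\Psi\in\Prof$ with $\Psi'\in\test([-2,2])$. Each $A_l$ is closed, since $u\mapsto\Psi_u$ is continuous. Let $u\in\Fam$. By the hypothesis and by continuity in $R$, the continuous linear forms $\Psi'\mapsto\pair{F_R}{\Psi_u}/\rho(R)$, $R\ge1$, are pointwise bounded on $\test([-2,2])$. Hence they are equicontinuous, and $u\in A_l$ for some $l$. As $\Fam$ is nonmeagre, some $A_l$ has an interior point $u_0$. So there exist $N\ge l$ and $\delta>0$ such that $u_0+v|_{S^{d-1}}\in A_l$ for each real $v\in C^\infty(\R^d)$ with $\norm v_N\le\delta$.

The map $\Theta(\xi)=(\log h_{u_0}(\xi),\xi/\abs\xi)$ is a diffeomorphism of $\R^d\setminus\{0\}$ onto $\R\times S^{d-1}$. Define $G$ by $\pair G\Phi=\pair F{\Phi\circ\Theta}$, and let $r(\tau)=\rho(e^\tau)$. Then
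\[\pair{G_\tau}\Phi=\pair{F_{e^\tau}}{\Phi\circ\Theta}.\]
The condition on $r$ in proposition \ref{prop_absorb} follows from (\ref{eqn_Potter}). Since $F$ is tempered, (\ref{eqn_apriori}) holds after increasing $b$ and $N$. For $\Phi=\Psi(s+v(\omega))-\Psi(s)$ we have $\Phi\circ\Theta=\Psi_{u_0+v}-\Psi_{u_0}$, so (\ref{eqn_graphs}) holds by the definition of $A_l$.

Every element of $\test(\R^d\setminus\{0\})$ has the form $\Phi\circ\Theta$ with $\Phi\in\test(\R\times\R^d)$. By proposition \ref{prop_absorb}, $(F_R/\rho(R))_{R\ge1}$ is thus bounded in $\test'(\R^d\setminus\{0\})$. We conclude by lemma \ref{lemma_tempered}(2), with $\chi_0=\Psi_u$ for some $u\in\Fam$ and some $\Psi\in\Prof$ equal to $1$ near $-\infty$.
\end{proof}

To pass from boundedness to convergence, we need a uniqueness statement.

\begin{lemma}\label{lemma_unique}
Let $\Fam\subseteq X$ be nonmeagre, let $a<1$ and let $T\in\Sch'(\R^d)$. Suppose that $\pair T{\Psi_u}=0$ for all $u\in\Fam$ and $\Psi\in\Prof$, and that
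\begin{equation}\label{eqn_origin}
\pair T{\phi(\cdot/t)}=O(t^{-a}),\text{ as }t\to0^+,\quad\forall\phi\in\test(\R^d).
\end{equation}
Then $T=0$.
\end{lemma}
\begin{proof}
The closure of $\Fam$ has an interior point $u_0$. By continuity, $\pair T{\Psi_{u_0+tY}}=0$ for each $Y\in X$ and small $\abs t$. Differentiating at $t=0$, we find that $T$ annihilates $\Psi'(\log h_{u_0}(\xi))Y(\xi/\abs\xi)$. Here $\Psi'\in\test(\R)$ is arbitrary, and the products $\Psi'(s)Y(\omega)$ span a dense subspace of $\test(\R\times S^{d-1})$. So $T$ is supported in $\{0\}$, i.e., it is a finite sum $\sum c_\alpha\partial^\alpha\delta$. Choosing $\phi=\xi^\alpha\chi$ in (\ref{eqn_origin}) gives $c_\alpha t^{-\abs\alpha}=O(t^{-a})$, hence $c_\alpha=0$ for $\alpha\ne0$. Finally, $c_0=\pair T{\Psi_{u_0}}=0$, where $\Psi=1$ near $-\infty$.
\end{proof}

\section{Characterization of point values by Ces\`aro summability}\label{section_char}
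In the next two theorems, $f\in\Sch'(\R^d)$, $x_0\in\R^d$, and $S_K$ is the partial integral of $F=(2\pi)^{-d}e^{ix_0\xi}\widehat f(\xi)$.

\begin{thm}\label{thm_quasi}
Let $\Fam$ be a nonmeagre set of smooth bodies. The following are equivalent:
\begin{enumerate}
\item $f(x_0+\cdot/R)/\rho(R)$ has a limit $g$ in $\test'(\R^d)$ as $R\to\infty$
\item there exists $k$ such that for each smooth body $K$, $S_K\sim\gamma_K\rho$ $(\mathrm C,k)$ for some $\gamma_K\in\C$
\item for each $K\in\Fam$, there exist $k$ and $\gamma_K\in\C$ such that $S_K\sim\gamma_K\rho$ $(\mathrm C,k)$.
\end{enumerate}
In that case, $g=0$ iff $\gamma_K=0$ for all $K\in\Fam$ iff $\gamma_K=0$ for all smooth $K$.
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$: by lemma \ref{lemma_tempered}(1), $F_R/\rho(R)\to(2\pi)^{-d}\widehat g$ in $\Sch'(\R^d)$. By equicontinuity on $\Sch(\R^d)$, there is one $m$ such that for every compact $L$,
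\[\abs{\pair{F_R}\phi}\le C_L\,\rho(R)\norm\phi_m,\quad\forall R\ge1,\ \forall\phi\in\test(L).\]
Let $h_K=h_u$ with $u\in X$. For $\psi\in\test([1/4,4])$, the function $\Psi_u$ in (\ref{eqn_link}) is supported in $4K$, and $\norm{\Psi_u}_m\le C_K\norm\psi_m$. So lemma \ref{lemma_Cesaro}(2) applies to $S_K$ and gives (2) with $k=m+2$. If $g=0$, then $\gamma_K=0$ by (\ref{eqn_link}) and lemma \ref{lemma_Cesaro}(1).

$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$: by lemma \ref{lemma_Cesaro}(1) and (\ref{eqn_link}), $\pair{F_R}{\Psi_u}/\rho(R)$ converges for each $u\in\Fam$ and $\Psi\in\Prof$. By theorem \ref{thm_ub}, $(F_R/\rho(R))_{R\ge1}$ is bounded in $\Sch'(\R^d)$. As $\Sch(\R^d)$ is separable, every sequence $R_j\to\infty$ has a subsequence along which $F_R/\rho(R)$ converges. Each such limit $T$ satisfies (\ref{eqn_origin}), since for $0<t\le1$,
\[\abs{\pair T{\phi(\cdot/t)}}\le\limsup_{R\to\infty}\frac{\abs{\pair{F_{tR}}\phi}}{\rho(tR)}\,\frac{\rho(tR)}{\rho(R)}\le C_\phi t^{-a}.\]
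Any two of these limits agree on the functions $\Psi_u$ with $u\in\Fam$, so they are equal by lemma \ref{lemma_unique}. Hence $F_R/\rho(R)$ converges in $\Sch'(\R^d)$, and (1) follows by Fourier inversion. If $\gamma_K=0$ for all $K\in\Fam$, then lemma \ref{lemma_unique} applies to the limit itself, and $g=0$.
\end{proof}

\begin{thm}\label{thm_value}
Let $\gamma\in\C$. The following are equivalent:
\begin{enumerate}
\item $f$ has the value $\gamma$ at $x_0$
\item there exists $k$ such that $S_K\to\gamma$ $(\mathrm C,k)$ for each smooth body $K$
\item for each smooth convex body $K$, there exists $k$ such that $S_K\to\gamma$ $(\mathrm C,k)$
\item for each $K$ in some nonmeagre set of smooth bodies, there exists $k$ such that $S_K\to\gamma$ $(\mathrm C,k)$.
\end{enumerate}
\end{thm}
\begin{proof}
Replacing $f$ by $f-\gamma$ replaces $F$ by $F-\gamma\delta$ and $S_K$ by $S_K-\gamma$. So we may assume that $\gamma=0$. Since the smooth convex bodies form a nonmeagre set, the statement is the case $\rho=1$, $g=0$ of theorem \ref{thm_quasi}.
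\end{proof}

As an application, we consider the multiplication of distributions. One says that $f_1,f_2\in\test'(\R^d)$ have the \emph{model product} $P\in\test'(\R^d)$ if $f_1\cdot(f_2*\phi_\eps)\to P$ for each $\phi\in\test(\R^d)$ with $\int\phi=1$, where $\phi_\eps=\eps^{-d}\phi(\cdot/\eps)$. Its relation to point values is classical, and absolute convergence of the integrals below is a known sufficient condition for its existence \cite[Ch.~II]{MO92}. We obtain a condition that is also necessary.

\begin{cor}
For each $\theta\in\test(\R^d)$, fix $\tilde\theta\in\test(\R^d)$ equal to $1$ near $\supp\theta$. Then $f_1$ and $f_2$ have the model product $P$ iff for each $\theta\in\test(\R^d)$ and each smooth convex body $K$, there exists $k$ such that
\[(2\pi)^{-d}\int_{RK}\widehat{\theta f_1}(\xi)\,\widehat{\tilde\theta f_2}(-\xi)\,d\xi\to\pair P\theta\quad(\mathrm C,k).\]
\end{cor}
\begin{proof}
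Let $W$ be the convolution of $\theta f_1$ with the reflection of $\tilde\theta f_2$. The integrand is $\widehat W$, and $\pair{f_1\cdot(f_2*\phi_\eps)}\theta=\pair{W(\eps\,\cdot)}\phi$ for small $\eps$. The functions $\phi$ with integral $1$ span $\test(\R^d)$. So the model product equals $P$ iff for each $\theta$, $W$ has the value $\pair P\theta$ at $0$. Now apply theorem \ref{thm_value} to $W$.
\end{proof}

\section{Sharpness of the class of bodies}\label{section_sharp}
From here on, $x_0=0$. For periodic $f=\sum c_ne^{inx}$, the sums $S_K(R)=\sum_{n\in RK}c_n$ are defined for every body $K$. We first show that no body can be added to those in theorem \ref{thm_value}(2).

\begin{thm}\label{thm_smooth}
Let $K$ be a body. Suppose that for each periodic distribution with the value $0$ at $0$, there exists $k$ such that $S_K\to0$ $(\mathrm C,k)$. Then $K$ is smooth.
\end{thm}
\begin{proof}
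Choose $w\in\test(\R^+)$ with $w(t)=t$ near $1$, and let $\Phi=w\circ h_K$. This is a continuous function with compact support in $\R^d\setminus\{0\}$. Since $h_K$ is homogeneous, it suffices to show that $\Phi$ is smooth. If $f$ has the value $0$ at $0$, then by lemma \ref{lemma_Cesaro}(1),
\begin{equation}\label{eqn_means}
\sup_{R\ge1}\Big|\sum_nc_n(f)\Phi(n/R)\Big|=\sup_{R\ge1}\abs{\pair{S_K(R\,\cdot)}{w'}}<\infty.
\end{equation}

Let $\alpha$ be a multi-index with $N=\abs\alpha\ge1$, let $1\le l\le d$, and put $p(x)=\prod_j(e^{ix_j}-1)^{\alpha_j}$. For $g\in C(\T^d)$ with $g(0)=0$, the distribution $f=p\,\partial_l^Ng$ has the value $0$ at $0$. Indeed,
\[f(x/R)=R^Np(x/R)\,\partial_l^N[g(x/R)],\]
where $R^Np(x/R)$ converges in $C^\infty(\R^d)$ and $g(x/R)\to0$ locally uniformly. Let $\Delta^\alpha_R$ be the product of $\alpha_j$ forward differences of step $1/R$ in the variable $\xi_j$, for $j=1,\dots,d$. Then
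\[\sum_nc_n(f)\Phi(n/R)=\sum_nc_n(g)(in_l)^N(\Delta_R^\alpha\Phi)(n/R).\]
These finite sums are continuous linear forms on the Banach space $\{g\in C(\T^d):g(0)=0\}$. By (\ref{eqn_means}) and the Banach--Steinhaus theorem, their norms are bounded for $R\ge1$. Taking $g=e^{inx}-1$, we get
\[\abs{n_l}^N\abs{(\Delta_R^\alpha\Phi)(n/R)}\le C,\quad\forall n\in\Z^d,\ \forall R\ge1,\ l=1,\dots,d.\]
There is $c>0$ such that for large $R$, the difference vanishes unless $\abs n\ge cR$. Hence $R^N\abs{(\Delta_R^\alpha\Phi)(n/R)}\le C$ for all $n$ and all large $R$. For $\phi\in\test(\R^d)$, summation by parts now gives
\[\Big|\int\Phi\,\partial^\alpha\phi\Big|=\lim_{R\to\infty}\Big|R^{-d}\sum_nR^N(\Delta_R^\alpha\Phi)(n/R)\,\phi(n/R)\Big|\le C\int\abs\phi.\]
So $\partial^\alpha\Phi\in L^\infty(\R^d)$ for every $\alpha$, and $\Phi$ is smooth.
\end{proof}

Next, we show that a nonmeagre set cannot be replaced by a countable union of bounded sets. For example, let $\mathcal B_j$ consist of those $u\in X$ for which, for every $m$, the derivatives of order $m$ of $u(\xi/\abs\xi)$ are bounded by $j^{m+1}(m!)^j$ on $S^{d-1}$. These sets are bounded in $X$, and their union contains all convex bodies with real analytic or Gevrey boundary.

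\begin{thm}\label{thm_counter}
Let $d\ge2$ and let $\mathcal B_1,\mathcal B_2,\dots$ be bounded subsets of $X$. There exists $f\in\bigcap_{p<\infty}L^p(\T^d)$, smooth on $\T^d\setminus\{0\}$, such that
\begin{enumerate}
\item $\lim_{R\to\infty}S_K(R)=0$ in the ordinary sense, for each convex body $K$ that belongs to $\bigcup_j\mathcal B_j$ or is a polytope
\item $f$ has no value at $0$.
\end{enumerate}
\end{thm}
\begin{proof}
Step 1: directions. Let $V_j$ be the open ball with centre $y_j=(1,j^{-1},\dots,j^{1-d})$ and radius $j^{-d}/2$, and let $U_j$ be its radial projection on $S^{d-1}$. A nonzero linear form $\ell$ satisfies $\abs{\ell(y_j)}\ge cj^{1-d}$ for some $c>0$ and all large $j$, so it has no zero in $V_j$ for large $j$. If $K$ is a polytope, then $h_K$ is the maximum of finitely many distinct linear forms. Applying the above to their differences, we see that for large $j$, $h_K$ coincides on $U_j$ with one of them.

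Let $\Fam_j$ be the set of convex bodies $K$ such that either $K\in\mathcal B_1\cup\dots\cup\mathcal B_j$, or $h_K$ coincides on $U_j$ with a linear form $\ell$ of norm at most $j$ with $\ell\ge1/j$ on $U_j$. Each body in (1) belongs to $\Fam_j$ for all large $j$. For fixed $j$, the functions $\log h_K$ with $K\in\Fam_j$ form a bounded subset of $C^\infty(U_j)$.

Step 2: oscillating blocks. Choose nonzero functions $w\in\test((1,2))$ and $v_j\in\test(U_j)$, the latter supported where $\omega_1\ne\pm1$. For $\lambda\ge1$, define $H\in\test(\R^d)$ by
\[H(r\omega)=\lambda^{2j}w(r)v_j(\omega)e^{i\lambda\omega_1},\quad r>0,\ \omega\in S^{d-1}.\]
The function $A(s)=\int_0^{e^s}w(r)r^{d-1}\,dr$ is bounded together with each of its derivatives, and
\[\int_{tK}H=\lambda^{2j}\int_{S^{d-1}}e^{i\lambda\omega_1}v_j(\omega)A\big(\log t-\log h_K(\omega)\big)\,d\omega.\]
The phase $\omega_1$ has no critical point on $\supp v_j$. By repeated partial integration, the right-hand side tends to $0$ as $\lambda\to\infty$, uniformly for $t>0$ and $K\in\Fam_j$. On the other hand, $\int\abs H^2$ is a positive multiple of $\lambda^{4j}$, while $\norm H_j=O(\lambda^{3j})$. Fixing a large $\lambda$, we obtain a function $H_j$, supported in $1<\abs\xi<2$, with
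\[\Big|\int_{tK}H_j\Big|\le2^{-j-1}\quad(t>0,\ K\in\Fam_j),\qquad\int\abs{H_j}^2\ge2j\norm{H_j}_j>0.\]

Step 3: discretization. For $R_j\ge1$, consider the trigonometric polynomial
\[f_j(x)=R_j^{-d}\sum_{n\in\Z^d}H_j(n/R_j)e^{inx}=\sum_{\nu\in\Z^d}\widehat{H_j}\big(R_j(2\pi\nu-x)\big),\]
where the second equality is Poisson's formula. As $R_j\to\infty$, $f_j$ stays bounded in $L^\infty(\T^d)$, and it tends to $0$ in $L^1(\T^d)$ and in $C^\infty(\T^d\setminus\{0\})$. Moreover, the Riemann sums of $H_j$ over a convex set converge to the integral, uniformly over all convex sets. This holds because the $\eps$-neighbourhood of the boundary of a convex subset of a fixed ball has volume at most $C\eps$, for $\eps\le1$. We can therefore choose inductively $R_j\ge2R_{j-1}$ so large that
\begin{gather}
\Big|R_j^{-d}\sum_{n\in RK}H_j(n/R_j)\Big|\le2^{-j}\quad(R>0,\ K\in\Fam_j),\label{eqn_small}\\
R_j^{-d}\sum_{n\in\Z^d}\abs{H_j(n/R_j)}^2\ge j\norm{H_j}_j,\label{eqn_large}
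\end{gather}
and such that $f_j$ has norm at most $2^{-j}$ both in $L^j(\T^d)$ and in $C^j$ of the set of points at distance at least $1/j$ from $0$.

Letting $R\to\infty$ in (\ref{eqn_small}), we see that $\abs{f_j(0)}\le2^{-j}$ for large $j$. So
\[f=\sum_{j\ge1}\big(f_j-f_j(0)\big)\]
belongs to $L^p(\T^d)$ for each $p<\infty$ and is smooth outside $0$. Let $K$ be as in (1). Then
\[S_K(R)=\sum_{j\ge1}\Big(R_j^{-d}\sum_{n\in RK}H_j(n/R_j)-f_j(0)\Big).\]
Each term vanishes for large $R$. For all but finitely many $j$, the $j$-th term is bounded by $2^{1-j}$, uniformly in $R$. Hence $S_K(R)\to0$.

Finally, suppose that $f$ has a value at $0$. By lemma \ref{lemma_tempered}(1), there exist $C$ and $m$ such that $\abs{\pair{F_R}\phi}\le C\norm\phi_m$ for all $R\ge1$ and all $\phi$ supported in $\abs\xi\le2$. The annuli $R_j<\abs n<2R_j$ are disjoint, so (\ref{eqn_large}) says that $\pair{F_{R_j}}{\overline{H_j}}\ge j\norm{H_j}_j$. For $j>\max(C,m)$, this is a contradiction.
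\end{proof}

\begin{rem}
The theorem of Hardy and Littlewood concerns symmetric partial sums, which only depend on the even part of $f$. Its analogue reads: the even part of $f\in\Sch'(\R^d)$ has the value $\gamma$ at $0$ iff for each smooth convex body $K=-K$, $S_K\to\gamma$ $(\mathrm C,k)$ for some $k$. To see this, assume that $f$ is even and replace $X$ by its subspace of even functions. Then $u_0$ is even and $G$ is even in $\omega$. So the sine terms in proposition \ref{prop_absorb} vanish, and (\ref{eqn_graphs}) is only used for even $v$. Likewise, $T$ is even in lemma \ref{lemma_unique}, so even $Y$ suffice.

For $d=1$, the order of the point value can be estimated by the order of summability \cite{VE10}. Our proof gives no such estimate for $d\ge2$, since the number $N$ in the proof of theorem \ref{thm_ub} also depends on the neighbourhood provided by the category argument.
\end{rem}

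\end{document}
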